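\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\boldsymbol{\sigma}}
\newcommand{\ent}{\operatorname{ent}}

\title{Quantum State Tomography from IQ-Plane Data:\\ The Exact Cost of Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dispersive readout returns one point of the IQ plane per qubit and shot. A discriminator usually turns these points into bits before tomography begins. It has been proposed that solving the two tasks jointly lowers the sample complexity, and we determine by how much. For $N$ qubits and the best adaptive multi-qubit discriminators that keep $b$ bits per qubit, trace-norm accuracy $\eps$ takes $\kappa(b)^{N+o(N)}/\eps^2$ shots. We give a one-qubit formula for $\kappa(b)$, valid for arbitrary readout distributions. For Gaussian readout, $\kappa(b)$ exceeds the base attained with raw data for every finite $b$. With equal covariances, $\frac12\log_2N-O(1)$ bits per qubit are necessary and sufficient to match raw data up to a constant factor. We also give a joint estimator that needs no calibration states and attains the minimax rate when the means and covariances are unknown and the data are contaminated.
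\end{abstract}

\section{Introduction and motivation}

Quantum state tomography (QST) is normally analyzed as if every measured qubit returned a bit. A superconducting qubit returns an analog signal, which is demodulated to a point of the IQ plane. The bit is assigned afterwards by a discriminator. This may be a threshold on each qubit, or a classifier that looks at all the qubits together \cite{Lienhard}.

Korpas and Mare\v{c}ek \cite{KM} proposed to treat discrimination and QST as one bilevel optimization problem. Their lower level fits a Gaussian mixture with Huber contamination, and their upper level fits a density matrix. They argued that the joint problem has lower sample complexity than the decomposed one and illustrated this numerically on one qubit, without proving a bound. Two questions remain. How many shots does discrimination cost, if the discriminator is as good as possible? And what is the best error that the joint problem can achieve?

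We answer both for $N$ qubits. Let $\eta\in(0,1]$ be the Fisher information of one readout, defined in Sec.~\ref{sec:model}. With raw IQ data the number of shots is of order $\kappa^N/\eps^2$, where $\kappa=1+9/\eta$. Our main result, Theorem~\ref{thm:main}, says that with $b$ bits per qubit the base $\kappa$ is replaced by exactly
\begin{equation}\label{eq:kappa}
\kappa(b)=\sup_{x>0,\ k\ge2}\ \frac{(1+3x)^2}{4^{b/k}\,K_k(x)} ,
\end{equation}
where $K_k(x)$ is the one-qubit quantity \eqref{eq:K}. Theorem~\ref{thm:gap} shows that $\kappa(b)>\kappa$ for Gaussian readout and every finite $b$. Thus every pipeline that first reduces a shot to an $N$-bit label needs exponentially more shots than the joint approach, however the label is computed. Theorem~\ref{thm:joint} solves the joint problem with unknown means, unknown covariances and a contamination fraction $\alpha$. For identical qubits its minimax error is of order $\min\{1,\sqrt{\kappa^N/n}+N\alpha\}$ after $n$ shots.

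The value of analog readout has been studied for individual observables. Ryan et al.\ \cite{Ryan} compared soft averaging with thresholding, including for multi-qubit correlators. D'Anjou and Coish \cite{DC} computed the Fisher information of a one-qubit analog readout and showed that soft decoding beats thresholding; $\eta$ is their Fisher information at zero polarization. These works compare particular estimators and give no bound against general discriminators.

Worst-case bounds for full QST are known for ideal detectors. Pauli measurements need $O(10^N/\eps^2)$ copies \cite{Yu,ADLY1}, and Acharya et al.\ \cite{ADLY2} proved the lower bound $\Omega(10^N/(\sqrt N\eps^2))$ for single-qubit measurements. This base is $\kappa$ at $\eta=1$. For arbitrary $M$-outcome measurements on one copy, the complexity is $\widetilde\Theta(16^N/(\eps^2\min\{M,2^N\}))$ \cite{ADLY1}. Neither result depends on the readout noise, and the second sees no benefit beyond one bit per qubit. Joint estimation of a state and discrete readout noise is studied in \cite{Jayakumar}. Adversarial corruption of whole outcomes, a different model from ours, is studied in \cite{ABCL}.

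Several of our tools are borrowed. The estimator is a classical shadow \cite{HKP} with random bit flips \cite{Smith,Nguyen}, followed by projected least squares \cite{GKKT}. For the lower bound we perturb the maximally mixed state along Pauli strings and control the perturbation with \cite{BBH}, as in \cite{ADLY2}. We then use the van Trees inequality \cite{GL} for quantized samples, as in \cite{BHO}. The optimization over all discriminators is, to our knowledge, new. It combines a tensorization argument in the style of hypercontractivity \cite{Beckner} with a matching random code.

\section{Dispersive readout of $N$ qubits}\label{sec:model}

Let $\rho$ be a state of $N$ qubits and $d=2^N$. In one shot we choose unit vectors $a_1,\dots,a_N\in\R^3$ and measure $a_j\cdot\sig$ on qubit $j$, where $\sig$ is the vector of Pauli matrices. The outcomes $s_j=\pm1$ are hidden. Given these outcomes, the apparatus returns independent IQ points $u_j\in\R^2$ with densities $f_{s_j}$. We assume only that $f_+$ and $f_-$ are different distributions. Define
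\[
m=\frac{f_++f_-}{2},\qquad t=\frac{f_+-f_-}{f_++f_-}\in[-1,1],\qquad \eta=\int t^2m,\qquad \kappa=1+\frac9\eta .
\]
Then $f_\pm=(1\pm t)m$ and $\int tm=0$. We write $\E_0$ and $\Pr_0$ when the $u_j$ are independent with density $m$.

For a Pauli string $P$, let $S(P)$ be its support and $\theta_P=\Tr(\rho P)$. Put $a_P=\prod_{j\in S(P)}(a_j)_{P_j}$ and $t_S=\prod_{j\in S}t(u_j)$. Summing over the hidden outcomes shows that $u=(u_1,\dots,u_N)$ has density
\begin{equation}\label{eq:lik}
\Tr\Big[\rho\bigotimes_j\big(I+t(u_j)\,a_j\cdot\sig\big)\Big]=\sum_P\theta_P\,a_P\,t_{S(P)}
\end{equation}
with respect to $m^{\otimes N}$. For every set $S$ we have $\sum_{P:S(P)=S}a_P^2=1$.

A \emph{protocol} chooses, before each shot, the axes $a_j$ and a measurable map $q$ on $(\R^2)^N$. Both may depend on a random seed and on the earlier records. The record of the shot is $q(u)$. After $n$ shots the protocol computes an estimate $\widehat\rho$ from the seed and the records. We distinguish two classes.
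\begin{enumerate}
\item In a \emph{raw-data protocol}, $q$ is the identity.
\item In a \emph{$b$-bit protocol}, every $q$ is a discriminator with at most $2^{bN}$ values. It may act jointly on all qubits and may be designed with exact knowledge of $f_\pm$.
\end{enumerate}
Conventional discrimination is a special case of $b=1$. Let $n_\infty(N,\eps)$ and $n_b(N,\eps)$ be the least $n$ for which a protocol of the respective class has $\sup_\rho\E\|\widehat\rho-\rho\|_1\le\eps$. Here $\|\cdot\|_1$ is the trace norm. We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean norm.

The information that $q$ retains about the parity of a set $S$ is
\begin{equation}\label{eq:etaS}
\eta_S(q)=\E_0\big[\widehat t_S^{\,2}\big],\qquad \widehat t_S=\E_0[\,t_S\mid q\,].
\end{equation}
For raw data, $\eta_S=\eta^{|S|}$. Appendix~\ref{app:general} converts bounds on these numbers into bounds for QST. In particular, there are absolute constants $c,\eps_0>0$ such that
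\begin{equation}\label{eq:raw}
c\,\kappa^N/\eps^2\le n_\infty(N,\eps)\le5\,\kappa^N/\eps^2\qquad(0<\eps\le\eps_0).
\end{equation}
This is the baseline against which we measure discrimination.

\section{QST with and without discrimination}

\subsection{The cost of discrimination}

For $x>0$ and real $k\ge2$, define
\begin{equation}\label{eq:K}
K_k(x)=\sup_\nu\ \E_0\Big[\Big(\int|\cos\phi+x\,t\sin\phi|^k\,d\nu(\phi)\Big)^{2/k}\Big],
\end{equation}
where $\nu$ ranges over probability measures on the circle. Let $\kappa(b)$ be given by \eqref{eq:kappa}.

\begin{theorem}\label{thm:main}
There are absolute constants $c,\eps_0>0$ such that, for every readout, every $b>0$ and all $0<\eps\le\eps_0$,
\[
\frac{c\,\kappa(b)^N}{\eps^2}\ \le\ n_b(N,\eps)\ \le\ \frac{\kappa(b)^{N+o(N)}}{\eps^2}.
\]
The lower bound holds for every $N$. The upper bound holds as $N\to\infty$, with an $o(N)$ that does not depend on $\eps$. It is attained by a nonadaptive protocol that uses only Pauli axes.
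\end{theorem}

The proof is in Appendix~\ref{app:exponent}. Its idea is that the scores of all parities form the product vector $\bigotimes_j(1,x\,t(u_j))$, where $x$ sets the weight given to large supports. A discriminator is a vector quantizer for this vector, and $K_k(x)$ describes the best codebooks.

By the inequalities of Jensen and Cauchy--Schwarz,
\[
\max\{1,x^2\eta\}=K_2(x)\le K_k(x)\le1+x^2\eta .
\]
Taking $x=3/\eta$ with $k\to\infty$, and then $x=\eta^{-1/2}$ with $k=2$, gives the lower bounds in
\begin{equation}\label{eq:simple}
\max\big\{\kappa,\ 2^{-b}(1+3/\sqrt\eta)^2\big\}\le\kappa(b)\le(1+3/\sqrt\eta)^2 .
\end{equation}
The upper bound follows from $K_k\ge K_2$. For ideal readout, the second lower bound reproduces the $16^N/M$ of \cite{ADLY1}. For analog readout, the first one is never attained.

\begin{theorem}\label{thm:gap}
Consider the law of $t$ under $m$.
\begin{enumerate}
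\item[(i)] If it has a nonzero absolutely continuous part, then $\kappa(b)>\kappa$ for every finite $b$. This holds for any two distinct nondegenerate Gaussians $f_\pm$.
\item[(ii)] Suppose that it has a bounded density, as it does for Gaussians with a common covariance. Then there are $c,C>0$, depending only on the readout, such that for all $N\ge1$, $b\ge1$ and $\eps\le\eps_0$,
\[
c\,\exp(c\,N4^{-b})\le\frac{n_b(N,\eps)}{n_\infty(N,\eps)}\le C\exp(C\,N4^{-b}).
\]
\end{enumerate}
\end{theorem}

In case (ii), the overhead stays bounded as $N\to\infty$ if and only if $b\ge\frac12\log_2N-O(1)$. The upper bound comes from quantizing each qubit separately, with the familiar $4^{-b}$ distortion \cite{GN}. The lower bound shows that joint and adaptive discriminators can change only the constants.

\subsection{The joint problem with unknown parameters and contamination}\label{sec:joint}

We now turn to the most general setting of \cite{KM}. Let $\Xi$ be a known compact set of parameters $\xi=(\mu_+,\mu_-,\Sigma_+,\Sigma_-)$ with positive definite covariances. To fix the labels, we assume that $\mu_+$ has a strictly larger in-phase coordinate than $\mu_-$ throughout $\Xi$. Let $f^\xi_\pm$ be the two Gaussian densities, and define $m_\xi$, $t_\xi$ and $\eta(\xi)$ as before. Qubit $j$ has the readout densities
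\begin{equation}\label{eq:huber}
\widetilde f_{j,\pm}=(1-\alpha_j)f^{\xi_j}_\pm+\alpha_j\,g_{j,\pm},\qquad \xi_j\in\Xi,\quad 0\le\alpha_j\le\alpha\le1 .
\end{equation}
The $g_{j,\pm}$ are arbitrary densities. None of $\xi_j,\alpha_j,g_{j,\pm}$ is known, and no known state can be prepared.

In every shot we draw each $a_j$ independently and uniformly from the six vectors $\pm e_x,\pm e_y,\pm e_z$. Averaging \eqref{eq:lik} over the axes leaves only the term $P=I$. So, if the axes are ignored, the IQ points of each qubit follow the balanced mixture \emph{whatever the state is}. This lets us solve the lower level without solving the upper level.

Fix a square grid of bins, depending only on $\Xi$ (Lemma~\ref{lem:grid}). Let $\Psi(\xi)$ be the vector of bin probabilities under $m_\xi$. Let $\widehat\Psi_j$ be the empirical bin frequencies of qubit $j$ in the first half of the shots. The estimator is
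\begin{equation}\label{eq:est}
\begin{aligned}
\widehat\rho={}&\arg\min_{\varrho\succeq0,\ \Tr\varrho=1}\ \sum_P\big(\Tr(\varrho P)-\overline B_P\big)^2,\\
\text{where}\quad&B_P=3^{|S(P)|}\,a_P\prod_{j\in S(P)}\frac{t_{\widehat\xi_j}(u_j)}{\eta(\widehat\xi_j)},
\qquad\widehat\xi_j\in\arg\min_{\xi\in\Xi}\|\widehat\Psi_j-\Psi(\xi)\|_{\ell_1},
\end{aligned}
\end{equation}
and $\overline B_P$ is the average of $B_P$ over the second half of the shots. The lower level consists of $N$ separate fits with ten parameters each. The upper level is solved by one eigendecomposition. No IQ point is ever assigned to a cluster.

\begin{theorem}\label{thm:joint}
Let $\Gamma=\prod_j(1+9/\eta(\xi_j))$. For every state, every readout \eqref{eq:huber} and every $n\ge2$, the estimator \eqref{eq:est} satisfies
\[
\E\|\widehat\rho-\rho\|_1\le C\min\big\{1,\ \sqrt{\Gamma/n}+N\alpha\big\},
\]
where $C$ depends only on $\Xi$. Conversely, consider any raw-data protocol, even an adaptive one that knows the $\xi_j$. Its worst-case expected error over $\rho,\alpha_j,g_{j,\pm}$ is at least $c\min\{1,\sqrt{\Gamma/n}+N\alpha\}$, where $c>0$ is absolute.
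\end{theorem}

Not knowing the mixture therefore costs only a constant factor. Contamination costs an error linear in $N$, although the sampling error is exponential in $N$. The proof is in Appendix~\ref{app:joint}.

\section{A simple example}

Take two Gaussians with a common covariance, at Mahalanobis distance $2\mu$. Then $t=\tanh(\mu z)$, where $z$ is an affine function of the IQ point with law $\frac12\mathcal N(\mu,1)+\frac12\mathcal N(-\mu,1)$.

The usual discriminator keeps the sign of $z$ on each qubit and errs with probability $p=\Pr(\mathcal N(0,1)>\mu)$. It has $\eta_S=(1-2p)^{2|S|}$. Apply Lemma~\ref{lem:upper}, and Lemma~\ref{lem:lower} with $x_j=3/(1-2p)^2$. They show that the best reconstruction from these bits takes $\Theta(\kappa_{\rm thr}^N/\eps^2)$ shots, where $\kappa_{\rm thr}=1+9/(1-2p)^2$.

As $\mu\to0$ we have $\eta\sim\mu^2$ and $(1-2p)^2\sim2\mu^2/\pi$. Hence $\kappa_{\rm thr}/\kappa\to\pi/2$: at weak signal, thresholding costs a factor close to $\pi/2$ per qubit. In the same limit, \eqref{eq:simple} gives $\kappa(b)/\kappa\to1$. A joint discriminator with $N$ output bits can thus be exponentially better than thresholding, while by Theorem~\ref{thm:gap} it remains exponentially worse than raw data.

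At strong signal the stakes are lower. Since $\kappa_{\rm thr}/\kappa\le(1-2p)^{-2}$, thresholding loses only a constant factor when $Np$ is small.

\section{Extensions}

\paragraph{Other records.}
The proofs of Theorems~\ref{thm:main} and \ref{thm:gap} do not use the fact that $u_j$ lies in a plane. They apply unchanged to full time traces or photon counts.

\paragraph{Constant success probability.}
The bounds on $n_b$ and $n_\infty$ also hold, with other constants, if we ask for error at most $\eps$ with probability $2/3$. The upper bounds follow from Markov's inequality. For the lower bounds, repeat the protocol a constant number of times, and output an estimate that is within $2\eps$ of more than half of the estimates. Its error is at most $3\eps$, except with a probability $\delta$ that can be made any small constant. Equations \eqref{eq:vt} and \eqref{eq:convert} then give $\tau^2/13\le12r\eps+4r^2\delta$ with $r=4C_0\tau$. For small $\delta$ this forces $\eps\ge c\tau$, as in Lemma~\ref{lem:lower}.

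\section{Conclusions}

We have found the exact exponential cost of discriminating before tomography, and the minimax rate of the joint problem with unknown Gaussian parameters and contamination. This proves, in a quantitative form, the advantage proposed in \cite{KM}. Our model assumes simultaneous product measurements, readout noise that is independent across qubits, and labels of fixed length. The optimal discriminators come from random codes, and we do not claim that they can be evaluated efficiently. Efficient constructions and readout crosstalk remain open.

\appendix

\section{Further background}

\paragraph{Gaussian matrices.}
Let $X=\sum_ig_iA_i$, where the $g_i$ are independent standard Gaussians and the $A_i$ are Hermitian $d\times d$ matrices. Put
\[
\sigma^2=\Big\|\sum_iA_i^2\Big\|,\qquad v^2=\sup_{\|M\|_F\le1}\sum_i|\Tr(A_iM)|^2 .
\]
Theorem 1.2 of \cite{BBH}, together with the bound $\|X_{\rm free}\|\le2\sigma$ stated there, gives
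\begin{equation}\label{eq:bbh}
\E\|X\|\le2\sigma+C\sqrt{v\sigma}\,(\log d)^{3/4}
\end{equation}
with an absolute constant $C$.

\paragraph{Projection onto states.}
Let $Y$ be Hermitian with trace one, with positive and negative parts $Y_\pm$. The state nearest to $Y$ in Frobenius norm is $\Pi(Y)=(Y-\zeta I)_+$, where $\zeta\ge0$ normalizes the trace \cite{GKKT}. Thus $\Pi(Y)\preceq Y_+$, and for every state $\rho$,
\[
\|\Pi(Y)-Y\|_1\le\Tr\big(Y_+-\Pi(Y)\big)+\Tr Y_-=\|Y\|_1-1\le\|Y-\rho\|_1 .
\]
Consequently,
\begin{equation}\label{eq:proj}
\|\Pi(Y)-\rho\|_1\le2\|Y-\rho\|_1 .
\end{equation}

\section{Details of the general bounds}\label{app:general}

Both lemmas of this appendix allow different qubits to have different readouts.

\begin{lemma}\label{lem:upper}
Suppose that $q$ is drawn independently in each shot from a fixed finite distribution, and that the averages $\bar\eta_S$ of $\eta_S(q)$ are positive. With random signed Pauli axes, there is an estimator such that
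\[
\sup_\rho\E\|\widehat\rho-\rho\|_1\le2\Big(\frac1n\sum_S\frac{9^{|S|}}{\bar\eta_S}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Draw the axes as in Sec.~\ref{sec:joint}, independently of $q$. Then $\E[a_Pa_Q]=3^{-|S(P)|}\delta_{PQ}$. For $S=S(P)$, put $B_P=3^{|S|}a_P\,\widehat t_S/\bar\eta_S$. By \eqref{eq:lik} and $\E_0[\widehat t_St_S]=\eta_S(q)$, we have $\E B_P=\theta_P$.

The sum $\sum_PB_P^2=\sum_S9^{|S|}\,\widehat t_S^{\,2}/\bar\eta_S^2$ does not involve the axes. Averaged over the axes, $u$ has law $m^{\otimes N}$. So the sum has mean $\sum_S9^{|S|}/\bar\eta_S$.

Let $Y=d^{-1}\sum_P\overline B_PP$, where the bar averages over the $n$ shots. Then $\Tr Y=1$ and
\[
\E\|Y-\rho\|_1^2\le d\,\E\|Y-\rho\|_F^2=\frac1n\sum_P\operatorname{Var}B_P\le\frac1n\sum_S\frac{9^{|S|}}{\bar\eta_S}.
\]
Take $\widehat\rho=\Pi(Y)$ and apply \eqref{eq:proj}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $x_1,\dots,x_N\ge2/3$, and put $x_S=\prod_{j\in S}x_j$ and $Z=\prod_j(1+3x_j)$. Suppose that every map $q$ used by a protocol satisfies $\sum_Sx_S^2\,\eta_S(q)\le F$. Then, for an absolute $c>0$,
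\[
\sup_\rho\E\|\widehat\rho-\rho\|_1\ge c\min\{1,\ Z/\sqrt{nF}\}.
\]
\end{lemma}

\begin{proof}
\emph{The prior.} In this proof $\theta=(\theta_P)_{P\ne I}$, $H_\theta=\sum_{P\neq I}\theta_PP$ and $\rho_\theta=(I+H_\theta)/d$. For a scale $\tau>0$, set $\tau_P^2=\tau^2x_{S(P)}/(Z-1)$. Then $\sum_{P\neq I}\tau_P^2=\tau^2$. Also $Z-1\ge2Z/3$, because $Z\ge3$.

Let $\gamma$ be the density of independent $\theta_P\sim\mathcal N(0,\tau_P^2)$. The parameters of $H_\theta$ in \eqref{eq:bbh} are $\sigma=\tau$ and
\[
v^2=d\max_P\tau_P^2\le\frac32\tau^2\prod_j\frac{2\max\{1,x_j\}}{1+3x_j}\le\frac32\Big(\frac23\Big)^N\tau^2 .
\]
Hence $\E_\gamma\|H_\theta\|\le C_0\tau$ for an absolute $C_0\ge1$. Choose
\[
\tau=\min\{1/(8C_0),\ Z/\sqrt{nF}\},\qquad r=4C_0\tau\le1/2 .
\]
Let $\chi(\theta)=\min\{1,(2-2\|H_\theta\|/r)_+\}$, and take the prior $\varpi=\chi^2\gamma/W$, where $W$ normalizes it. Markov's inequality gives $W\ge1/2$. The prior is Lipschitz and supported on the compact set $\mathcal K=\{\|H_\theta\|\le r\}$, where $\rho_\theta$ is a state. Since $|\partial_P\chi|\le2/r$ almost everywhere and $r\ge4\tau_P$,
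\begin{equation}\label{eq:prior}
\E(\partial_P\log\varpi)^2\le\frac1W\int\Big(2\partial_P\chi-\frac{\chi\theta_P}{\tau_P^2}\Big)^2\gamma\le\frac{64}{r^2}+\frac4{\tau_P^2}\le\frac8{\tau_P^2}.
\end{equation}

\emph{The data.} Condition on the seed and the earlier records. By \eqref{eq:lik}, the next record has density
\[
\ell_\theta=1+\sum_{P\ne I}\theta_P\,a_P\,\widehat t_{S(P)}
\]
with respect to its law at $\theta=0$. The tensor product in \eqref{eq:lik} is positive semidefinite and has trace $d$. So $1/2\le\ell_\theta\le3/2$ on $\mathcal K$. The Fisher information of the record about $\theta_P$ is therefore
\[
J_P=\E_0[(\partial_P\ell_\theta)^2/\ell_\theta]\le2a_P^2\,\eta_{S(P)}(q).
\]
Summing first over strings with a given support, we obtain $\sum_P\tau_P^4J_P\le\frac92\tau^4F/Z^2$.

Let $L_\theta$ be the product of the $n$ conditional densities, and put $U_P=\partial_P\log(\varpi L_\theta)$. Given $\theta$, the scores of successive shots are martingale differences. They are thus orthogonal to one another and to the score of the prior. With \eqref{eq:prior} and the choice of $\tau$, this gives
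\[
\sum_P\tau_P^4\,\E U_P^2\le8\tau^2+\tfrac92\,n\tau^4F/Z^2\le13\tau^2 .
\]

\emph{The error.} Let $\widetilde\theta\in\mathcal K$ minimize $\|\rho_{\widetilde\theta}-\widehat\rho\|_1$, chosen measurably. Integration by parts in $\theta_P$ gives $\E[(\widetilde\theta_P-\theta_P)U_P]=1$. Multiply by $\tau_P^2$, sum over $P$ and apply Cauchy--Schwarz. The result is
\begin{equation}\label{eq:vt}
\E|\widetilde\theta-\theta|^2\ge\tau^2/13 .
\end{equation}
On the other hand, $\|H_{\widetilde\theta-\theta}\|\le2r$ and $\|\rho_{\widetilde\theta}-\rho_\theta\|_1\le2\|\widehat\rho-\rho_\theta\|_1$. Hence
\begin{equation}\label{eq:convert}
|\widetilde\theta-\theta|^2=d^{-1}\Tr H_{\widetilde\theta-\theta}^2\le\min\{4r^2,\ 4r\|\widehat\rho-\rho_\theta\|_1\}.
\end{equation}
It follows that $\E\|\widehat\rho-\rho_\theta\|_1\ge\tau/(208C_0)$.
\end{proof}

For raw data, the sum in Lemma~\ref{lem:upper} is $\kappa^N$. With $x_j=3/\eta$, Lemma~\ref{lem:lower} applies with $Z=F=\kappa^N$. This proves \eqref{eq:raw}, for any $\eps_0$ smaller than the constant of Lemma~\ref{lem:lower}.

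\section{Details of the exponent}\label{app:exponent}

Let $V(u)=\bigotimes_j(1,x\,t(u_j))\in\R^{2^N}$. Its coordinates are $x^{|S|}t_S$, so
\begin{equation}\label{eq:vq}
\sum_Sx^{2|S|}\eta_S(q)=\E_0\big|\E_0[V\mid q]\big|^2 .
\end{equation}

\subsection{The lower bound in Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:tensor}
If $q$ takes at most $M$ values, then for all $x>0$ and $k\ge2$,
\[
\sum_Sx^{2|S|}\eta_S(q)\le M^{2/k}K_k(x)^N .
\]
\end{lemma}

\begin{proof}
For each value $i$ of positive probability, let $c_i$ be a unit vector parallel to $\E_0[V\mid q=i]$. By Jensen's inequality, \eqref{eq:vq} is at most
\begin{equation}\label{eq:max}
\E_0\max_i\langle c_i,V\rangle^2\le\E_0\Big(\sum_i|\langle c_i,V\rangle|^k\Big)^{2/k}.
\end{equation}
We bound the right side one qubit at a time. For any finite list $\mathbf c=(c_i)$ in $\R^2\otimes\R^D$, write $\|\mathbf c\|_k^k=\sum_i|c_i|^k$. Expand
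\[
c_i=\sum_lr_{il}\,(\cos\phi_{il},\sin\phi_{il})\otimes e_l .
\]
Let $c_i(t)\in\R^D$ be the contraction of the first factor with $(1,xt)$. Then
\[
|c_i(t)|^2=\sum_lr_{il}^2(\cos\phi_{il}+xt\sin\phi_{il})^2 .
\]
Discard any zero vectors. Convexity of $y\mapsto y^{k/2}$ gives
\[
\|\mathbf c(t)\|_k^k\le\sum_{i,l}|c_i|^{k-2}r_{il}^2\,|\cos\phi_{il}+xt\sin\phi_{il}|^k .
\]
The weights $|c_i|^{k-2}r_{il}^2$ do not depend on $t$, and they sum to $\|\mathbf c\|_k^k$. After normalization they form an admissible measure $\nu$ in \eqref{eq:K}. Therefore
\[
\E_0\|\mathbf c(t)\|_k^2\le K_k(x)\,\|\mathbf c\|_k^2 .
\]
The $u_j$ are independent, so we can apply this inequality $N$ times. The initial list has $\|\mathbf c\|_k^2\le M^{2/k}$. The final list consists of the scalars $\langle c_i,V\rangle$ in \eqref{eq:max}.
\end{proof}

For $x\ge2/3$, apply Lemma~\ref{lem:lower} with $x_j=x$ and $F=(4^{b/k}K_k(x))^N$. For $\eps\le\eps_0$ it yields
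\[
n_b(N,\eps)\ge\frac c{\eps^2}\left(\frac{(1+3x)^2}{4^{b/k}K_k(x)}\right)^N .
\]
Values $x<2/3$ contribute at most $9$ to the supremum \eqref{eq:kappa}, because $K_k\ge1$. Since $\kappa(b)\ge\kappa\ge10$, they can be omitted. Taking the supremum proves the lower bound. \qed

\subsection{The upper bound in Theorem~\ref{thm:main}}

Let $F_N(w,M)$ be the supremum of $\sum_{|S|=w}\eta_S(q)$ over discriminators on $N$ qubits with at most $M$ values. Applying two discriminators to disjoint blocks of qubits shows that
\begin{equation}\label{eq:super}
F_{N+N'}(w+w',MM')\ge F_N(w,M)\,F_{N'}(w',M').
\end{equation}
We also use a dyadic bound. If $0\le X\le A$ and $h_0>0$, then
\begin{equation}\label{eq:dyadic}
X^k\le h_0^k+\sum_h(2h)^k\,\mathbf 1\{X\ge h\},
\end{equation}
where $h$ runs over the numbers $h_0,2h_0,4h_0,\dots$ that are at most $A$. Constants $C$ in this subsection do not depend on $N$ or $w$.

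\paragraph{Step 1: a single parity.}
Let $|S|=w$. Apply \eqref{eq:dyadic} to $X=|t_S|\le1$, with $k=2$ and $h_0^2=\eta^w/2$. There are $O(N)$ levels and $\E_0X^2=\eta^w$. So some level satisfies $h^2\Pr_0(|t_S|\ge h)\ge\eta^w/(CN)$. Let $q$ report the sign of $t_S$ if $|t_S|\ge h$, and a blank otherwise. Then $|\widehat t_S|\ge h$ on the two nonblank cells, and hence
\begin{equation}\label{eq:one}
F_N(w,3)\ge\eta^w/(CN).
\end{equation}

\paragraph{Step 2: a random codebook.}
Fix $x$, $k$ and $\nu$, and suppose that the expectation in \eqref{eq:K} has the value $K>0$. Let $c=\bigotimes_j(\cos\phi_j,\sin\phi_j)$, with independent $\phi_j\sim\nu$. Put $X=|\langle c,V(u)\rangle|\le(1+x^2)^{N/2}$. Since $X$ is a product over the qubits,
\[
\E_0\big(\E_cX^k\big)^{2/k}=K^N .
\]
Let $p_h(u)=\Pr_c(X\ge h)$. Use \eqref{eq:dyadic} with $h_0^2=K^N/2$, together with subadditivity of $y\mapsto y^{2/k}$. This gives
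\[
(\E_cX^k)^{2/k}\le K^N/2+4\sum_hh^2p_h^{2/k}.
\]
There are $O(N)$ levels, so one of them has $h^2\,\E_0p_h^{2/k}\ge K^N/(CN)$.

Next, for $p\in[0,1]$ and any integer $J\ge1$,
\[
p^{2/k}\le2^{-2J/k}+2\sum_{j=1}^J2^{-2j/k}\,\mathbf 1\{p>2^{-j}\}.
\]
As $h^2\le(1+x^2)^N$, we can choose $J=O(N)$ so that $h^22^{-2J/k}\le K^N/(2CN)$. After enlarging $C$, some $M=2^j$ then satisfies
\[
h^2\Pr\nolimits_0(p_h>1/M)\ge M^{2/k}K^N/(CN^2).
\]

Draw $M$ independent copies $c_1,\dots,c_M$ of $c$. Call $u$ \emph{covered} if $|\langle c_i,V(u)\rangle|\ge h$ for some $i$. A point with $p_h(u)>1/M$ is covered with probability at least $1-e^{-1}>1/2$. So we can fix a codebook whose covered set has mass at least $\frac12\Pr_0(p_h>1/M)$.

On a covered point, let $q$ report the first such $i$ and the sign of $\langle c_i,V(u)\rangle$. Elsewhere let it report a blank. It has at most $3M$ values, and $|\E_0[V\mid q]|\ge h$ on every nonblank cell. We now use \eqref{eq:vq} and keep the largest of the $N+1$ weight classes. For every $N$, this gives $M$ and $w$ such that
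\begin{equation}\label{eq:code}
x^{2w}F_N(w,3M)\ge M^{2/k}K^N/(CN^3).
\end{equation}

\paragraph{Step 3: convex duality.}
Consider all triples $(w/N,R,y)$ for which some $M$ satisfies
\[
R\ge N^{-1}\log M,\qquad y\le N^{-1}\log F_N(w,M).
\]
By \eqref{eq:super}, this set contains the rational convex combinations of its points. Its closure $\mathcal C$ is therefore convex, and $y\le\log2$ on $\mathcal C$. So $\mathcal C$ is the hypograph of a proper, upper semicontinuous, concave function $\Phi(\omega,R)$. By \eqref{eq:one}, $\Phi(\omega,R)\ge\omega\log\eta$ for $0\le\omega\le1$ and $R\ge0$.

Put $G(x,\beta)=\sup_{\mathcal C}(y+2\omega\log x-\beta R)$. The Fenchel--Moreau theorem \cite[Theorem 12.2]{Rock} gives
\[
\Phi(\omega,R)=\inf_{x>0,\ \beta\in\R}\big[G(x,\beta)-2\omega\log x+\beta R\big].
\]
There are three ranges of $\beta$.
\begin{itemize}
\item The range $\beta\le0$ can be omitted. Indeed, $G=\infty$ for $\beta<0$, and $G(x,0)\ge G(x,\beta)$ for every $\beta>0$.
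\item For $\beta=2/k\in(0,1]$, let $N\to\infty$ in \eqref{eq:code} and optimize over $\nu$. This gives $G(x,\beta)\ge\log K_k(x)$.
\item For $\beta>1$, the points $(0,0,0)$ and $(1,0,\log\eta)$ of $\mathcal C$ give $G(x,\beta)\ge\log K_2(x)$. Moreover, $\beta R\ge R$ for $R\ge0$.
\end{itemize}
Thus, for $R\ge0$,
\[
\Phi(\omega,R)\ge\inf_{x>0,\ k\ge2}\big[\log K_k(x)-2\omega\log x+2R/k\big].
\]
Let $\ent$ be the binary entropy in nats. Since $\ent(\omega)+\omega\log(3x)\le\log(1+3x)$, we conclude that
\begin{equation}\label{eq:dual}
2\ent(\omega)+\omega\log9-\Phi(\omega,b\log2)\le\log\kappa(b)\qquad(0\le\omega\le1).
\end{equation}

\paragraph{Step 4: all weights at the same $N$.}
Write $M_N=\lfloor2^{bN}\rfloor$. We claim that
\begin{equation}\label{eq:uniform}
\max_{0\le w\le N}\ \binom Nw^2\frac{9^w}{F_N(w,M_N)}\le\kappa(b)^{N+o(N)} .
\end{equation}
It suffices to prove this along subsequences on which the maximizers satisfy $w_N/N\to\omega$. If $\omega\in\{0,1\}$, then \eqref{eq:one} bounds the exponential rate by $\omega\log(9/\eta)\le\log\kappa(b)$.

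Suppose that $0<\omega<1$. Put $\Phi_*=\Phi(\omega,b\log2)$ and fix $\delta\in(0,1)$. The point $(\omega,b\log2,\Phi_*)$ lies in $\mathcal C$. So there are $N_0,w_0,M_0$ with
\begin{gather*}
(1-\delta)\frac{w_0}{N_0}<\omega,\qquad(1-\delta)\Big(1-\frac{w_0}{N_0}\Big)<1-\omega,\\
(1-\delta)\frac{\log M_0}{N_0}<b\log2,\qquad\frac{\log F_{N_0}(w_0,M_0)}{N_0}>\Phi_*-\delta .
\end{gather*}
Take $L=\lfloor(1-\delta)N/N_0\rfloor$ blocks of size $N_0$. For large $N$ we have $0\le w_N-Lw_0\le N-LN_0$ and $3M_0^L\le M_N$. Use \eqref{eq:super} on the blocks and \eqref{eq:one} on the remaining qubits. This gives
\[
\liminf N^{-1}\log F_N(w_N,M_N)\ge(1-\delta)(\Phi_*-\delta)+\delta\log\eta .
\]
Now let $\delta\to0$. Since $\binom Nw\le e^{N\ent(w/N)}$, the claim follows from \eqref{eq:dual}.

\paragraph{Step 5: the protocol.}
For each $w$, fix a discriminator $q_w$ that attains at least half of $F_N(w,M_N)$. In each shot choose $w$ uniformly from $\{0,\dots,N\}$, and apply $q_w$ to a uniformly random permutation of the IQ points. For $|S|=w$,
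\[
\bar\eta_S\ge\frac{F_N(w,M_N)}{2(N+1)\binom Nw}.
\]
By \eqref{eq:uniform}, $\sum_S9^{|S|}/\bar\eta_S\le2(N+1)^2\kappa(b)^{N+o(N)}$. Lemma~\ref{lem:upper} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:gap}}

Take $x=3/\eta$, so that $1+3x=1+x^2\eta=\kappa$. Let $\psi=\arctan(xt)$, and let $\lambda$ be the law of $\psi$ under the probability density $(1+x^2t^2)m/\kappa$. Then
\[
K_k(x)=\kappa\,\sup_\nu\int\Big(\int|\cos(\psi-\phi)|^k\,d\nu(\phi)\Big)^{2/k}d\lambda(\psi).
\]
Under the hypothesis of (i), we can write $\lambda=\gamma\lambda_1+(1-\gamma)\lambda_2$, where $\gamma>0$ and $\lambda_1$ has a density bounded by some $A$ on $(-\pi/2,\pi/2)$. Under the hypothesis of (ii), we can take $\gamma=1$.

The inequality $\cos y\le e^{-y^2/2}$ on $[-\pi/2,\pi/2]$ gives $\int|\cos(\psi-\phi)|^kd\lambda_1(\psi)\le A\sqrt{2\pi/k}$ for every $\phi$. Apply Jensen's inequality on $\lambda_1$ and the trivial bound on $\lambda_2$. Substituting in \eqref{eq:kappa}, we obtain
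\begin{equation}\label{eq:gap}
\frac{\kappa(b)}\kappa\ge\frac{4^{-b/k}}{1-\gamma+\gamma(2\pi A^2/k)^{1/k}} .
\end{equation}
As $k\to\infty$, the logarithm of the right side is $(\gamma+o(1))(\log k)/k$, which is positive. This proves (i).

For (ii), choose $k=2\pi eA^24^b$. This is at least $2$, because $A\ge1/\pi$ and $b\ge1$. Then \eqref{eq:gap} reads
\[
\log\frac{\kappa(b)}\kappa\ge\frac{4^{-b}}{2\pi eA^2}.
\]
The lower bound in (ii) follows from Theorem~\ref{thm:main} and \eqref{eq:raw}.

For the upper bound, divide $[-1,1]$ into $L=2\lfloor2^{b-1}\rfloor$ equal intervals, so that $2^{b-1}\le L\le2^b$. On each qubit, record the interval that contains $t$. Then $\eta_S=\widetilde\eta^{\,|S|}$, where $\eta-\widetilde\eta$ is the mean conditional variance of $t$ and is at most $L^{-2}$. The intervals refine the sign of $t$, so also $\widetilde\eta\ge(\E_0|t|)^2\ge\eta^2$. Therefore
\[
\frac{1+9/\widetilde\eta}{\kappa}\le\frac{\eta}{\widetilde\eta}\le1+\frac{4^{1-b}}{\eta^2}.
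\]
Lemma~\ref{lem:upper} and \eqref{eq:raw} give the upper bound in (ii).

It remains to check the Gaussian cases. For distinct Gaussians, $t=\tanh(\frac12\log(f_+/f_-))$, and $\log(f_+/f_-)$ is a nonconstant polynomial. Its gradient vanishes only on a null set, so the law of $t$ is absolutely continuous. With a common covariance, the density of $t$ at $\tanh(\mu z)$ is $\cosh^2(\mu z)/\mu$ times the density of $z$. This is bounded, because $z$ has Gaussian tails. \qed

\section{Details of the joint estimator}\label{app:joint}

In this appendix, $C$ and the constants in $O(\cdot)$ depend only on $\Xi$.

\subsection{Unknown means and covariance matrices}

The maps $\xi\mapsto f^\xi_\pm$ are continuously differentiable into $L^1$. They are therefore Lipschitz on the convex hull of $\Xi$. The function $(y,z)\mapsto(y-z)^2/(y+z)$ is Lipschitz on the positive quadrant. Hence $\eta(\xi)$ is Lipschitz as well, and by compactness it is bounded away from zero on $\Xi$.

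\begin{lemma}\label{lem:grid}
There is a finite square grid such that $|\xi-\xi'|\le C\|\Psi(\xi)-\Psi(\xi')\|_{\ell_1}$ for all $\xi,\xi'\in\Xi$.
\end{lemma}

\begin{proof}
Consider the quotients $(m_\xi-m_{\xi'})/|\xi-\xi'|$ with $\xi\ne\xi'$. Any sequence of them has a subsequence that converges in $L^1$. The limit is either another such quotient or a derivative $\partial_em_\xi$ in a unit direction $e$. So the closure $\mathcal S$ of the set of quotients is compact. We show that $0\notin\mathcal S$.

A quotient is nonzero because distinct Gaussian densities are linearly independent \cite{YS}, and our convention excludes a swap of labels. A derivative has the form $A_+f^\xi_++A_-f^\xi_-$, with polynomials $A_\pm$ that are not both zero. If it vanished, $f^\xi_+/f^\xi_-$ would be a rational function. This is impossible, since that ratio is the exponential of a nonconstant polynomial.

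Let $T_J$ average a function over each square of side $1/J$ in $[-J,J]^2$, and set it to zero outside. The $T_J$ are contractions on $L^1$ that converge strongly to the identity. They thus converge uniformly on $\mathcal S$. For large $J$,
\[
\min_{h\in\mathcal S}\|T_Jh\|_{L^1}\ge\tfrac12\min_{h\in\mathcal S}\|h\|_{L^1}>0 .
\]
For this grid, $\|T_J(m_\xi-m_{\xi'})\|_{L^1}=\|\Psi(\xi)-\Psi(\xi')\|_{\ell_1}$, which proves the lemma.
\end{proof}

\subsection{The upper bound in Theorem~\ref{thm:joint}}

In the first half of the shots, the points of qubit $j$ are independent with density $\widetilde m_j=(\widetilde f_{j,+}+\widetilde f_{j,-})/2$. This density is within $2\alpha$ of $m_{\xi_j}$ in $L^1$. Hence
\[
\E\|\widehat\Psi_j-\Psi(\xi_j)\|_{\ell_1}\le C(n^{-1/2}+\alpha).
\]
The choice of $\widehat\xi_j$ and Lemma~\ref{lem:grid} give $|\widehat\xi_j-\xi_j|\le C\|\widehat\Psi_j-\Psi(\xi_j)\|_{\ell_1}$. Put $\delta_j=|\widehat\xi_j-\xi_j|+\alpha$ and $D=\sum_j\delta_j$. Then
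\begin{equation}\label{eq:D}
\E D\le CN(n^{-1/2}+\alpha).
\end{equation}

Now condition on the first half. The function $y_j=t_{\widehat\xi_j}/\eta(\widehat\xi_j)$ is bounded by $C$. For the fitted densities,
\[
\frac12\int y_j\big(f_+^{\widehat\xi_j}-f_-^{\widehat\xi_j}\big)=1,\qquad\int y_j^2\,m_{\widehat\xi_j}=\frac1{\eta(\widehat\xi_j)} .
\]
The true densities differ from the fitted ones by $O(\delta_j)$ in $L^1$. Therefore
\[
\lambda_j:=\frac12\int y_j(\widetilde f_{j,+}-\widetilde f_{j,-})=1+O(\delta_j),\qquad\int y_j^2\,\widetilde m_j=\frac1{\eta(\xi_j)}+O(\delta_j).
\]
We repeat the computation of Lemma~\ref{lem:upper}, using \eqref{eq:lik} for the true densities. It gives
\[
\E B_P=\theta_P\prod_{j\in S(P)}\lambda_j,\qquad\E\sum_PB_P^2=\prod_j\Big(1+9\int y_j^2\,\widetilde m_j\Big)\le\Gamma e^{CD}.
\]
Let $Y=d^{-1}\sum_P\overline B_PP$. The second formula implies $\E\|Y-\E Y\|_1\le(2\Gamma e^{CD}/n)^{1/2}$.

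To bound the bias, let $\mathcal T_j$ be the channel that completely depolarizes qubit $j$. The first formula says that
\[
\E Y=\prod_j\big[\mathrm{id}+(\lambda_j-1)(\mathrm{id}-\mathcal T_j)\big](\rho).
\]
Each map $\mathrm{id}-\mathcal T_j$ increases the trace norm of a Hermitian matrix by a factor of at most $2$. Expanding the product gives
\[
\|\E Y-\rho\|_1\le\prod_j(1+2|\lambda_j-1|)-1\le e^{CD}-1 .
\]

The estimator \eqref{eq:est} is $\Pi(Y)$. If $D\le1$, its conditional expected error is at most $C(\sqrt{\Gamma/n}+D)$ by \eqref{eq:proj}. If $D>1$, its error is at most $2\le2D$. Average over the first half, using \eqref{eq:D} and $N\le\sqrt\Gamma$. Together with the trivial bound $2$, this proves the upper bound.

\subsection{The lower bound in Theorem~\ref{thm:joint}}

First take $\alpha_j=0$, and apply Lemma~\ref{lem:lower} with $x_j=3/\eta(\xi_j)$. Here $Z=F=\Gamma$, so the worst-case error is at least $c\min\{1,\sqrt{\Gamma/n}\}$.

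Next take $\alpha_j=\alpha$ and $g_{j,\pm}=m_{\xi_j}$. This leaves $m_{\xi_j}$ unchanged and multiplies $t_{\xi_j}$ by $1-\alpha$. Consider the states
\[
\rho=\operatorname{diag}(1,0)^{\otimes N},\qquad\rho'=\operatorname{diag}(1-\alpha/2,\ \alpha/2)^{\otimes N}.
\]
By \eqref{eq:lik}, the contaminated readout of $\rho$ and the clean readout of $\rho'$ have the same law for every choice of axes. No protocol can distinguish these two situations. In one of them its expected error is at least
\[
\tfrac12\|\rho-\rho'\|_1=1-(1-\alpha/2)^N\ge\tfrac14\min\{1,N\alpha\}.
\]
The larger of the two lower bounds is at least a constant times $\min\{1,\sqrt{\Gamma/n}+N\alpha\}$. \qed

\end{document}
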